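\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\qhpg}[5]{{}_{#1}\phi_{#2}\!\left(\genfrac{}{}{0pt}{}{#3}{#4}\,\middle|\,#5\right)}

\title{Algebraic transformations of basic and elliptic\\ hypergeometric equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

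\begin{document}
\maketitle

\begin{abstract}
We classify the pull-back transformations between rigid linear difference
equations of arbitrary order, in the basic and elliptic cases, with or without
an inversion symmetry. Elliptic transformations have degree 2, 4 or 8, and only
degree 2 if the order is even. Basic transformations exist in every degree, but
an odd prime divisor of the degree is at most the order plus one. In order two
the degrees are 2, 3, 4 and 6, and we give the full table. Every two-sided
transformation is composed of these pull-backs and their inverses, so the
modular transformations of Gauss's function have no counterpart.
\end{abstract}

\section{Introduction}

By an algebraic transformation of basic or elliptic hypergeometric functions we
mean an identity
\begin{equation}\label{transf}
f(z)=\theta(z)\,g(\varphi(z)).
\end{equation}
The functions $f$ and $g$ satisfy linear difference equations, the rational map
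$\varphi$ is compatible with the two shifts, and $\theta$ satisfies an equation
of the first order. A familiar example is Singh's quadratic transformation of
terminating series \cite[(III.21)]{GR}:
\[
\qhpg43{a^2,\,b^2,\,tz,\,t/z}{ab\sqrt q,\,-ab\sqrt q,\,-t^2}{q,\,q}=
\qhpg43{a^2,\,b^2,\,t^2z^2,\,t^2/z^2}{a^2b^2q,\,-t^2,\,-t^2q}{q^2,\,q^2}.
\]

For Gauss's function, Goursat \cite{Goursat} found the transformations of degree
3, 4 and 6, and Vid\=unas \cite{Vid} determined all pull-back transformations
between hypergeometric differential equations. Gauss's function lies at the
bottom of a hierarchy that continues with the series ${}_r\phi_s$, the
Askey--Wilson functions and the elliptic hypergeometric integrals
\cite{GR,Spi}. Many quadratic transformations are known up to the top of this
hierarchy \cite{vdB,RainsQ}. We ask for the complete list of pull-backs.

Gauss's equation is singled out by being \emph{rigid}: its local data determine
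it. We take the same property as the definition of a hypergeometric difference
equation, and allow any order $n\ge2$. The equations are assumed to be
irreducible and to have at least one singularity; precise definitions are in
Section \ref{prelim}. The transformations of degree $d>1$ are as follows.
\begin{itemize}
\item Transformations of elliptic equations have degree 2, 4 or 8. Degrees 4 and
8 require odd $n$, and both occur for $n=3$. In particular, there is no cubic
transformation in any order. See Theorem \ref{ellthm}.
\item Transformations of basic equations exist in every degree. Every odd prime
divisor of $d$ is at most $n+1$, and $d=n+1$ occurs for each $n$. See Theorem
\ref{basicthm} and formula (\ref{everyd}).
\item For $n=2$ there are eleven types of transformations, of degrees 2, 3, 4
and 6. They are listed in Table \ref{second}.
\item Transformations with substitutions on both sides give nothing further, if
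the equations stay irreducible under all pull-backs. See Theorem \ref{twosided}.
For Gauss's equation this fails, because of the Hecke correspondences of
arithmetic triangle groups.
\end{itemize}
The first three statements come from one necessary and sufficient condition on
local data, Theorem \ref{main}. It is proved in Section \ref{scheme}, and its
cases are worked out in Sections \ref{elliptic} through \ref{ordertwo}.

The index of rigidity is due to Katz \cite{Katz}. Versions for $q$-difference
equations were developed by Sakai and Yamaguchi \cite{SY} and by Roques and
Sauloy \cite{RS}. Rains \cite{RainsH} described moduli and rigidity of symmetric
equations by means of rational surfaces. The description of singularities by
two lattices goes back to van Hoeij \cite{vH} and Herrad\'on Cueto \cite{HC}.
Our Lemma \ref{index} is a variant of these results, proved here in the form
that we need.

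The classification has two limits. It concerns equations that are rigid for the
chosen shift. It makes no claim about identities whose recurrences have
accessory parameters, and so does not classify multibasic formulas such as
those in \cite[Section 3.8]{GR} and \cite{War}. Secondly, for $n>2$ it decides
which rigid equations admit a given transformation, but it does not enumerate
the rigid equations themselves.

\section{Preliminaries}\label{prelim}

Let $G$ be $\CC^*$ (the \emph{basic} case) or an elliptic curve $\CC^*/p^\ZZ$.
Let $\overline G$ be its smooth compactification and $K$ its field of rational
functions. In the basic case the points $0,\infty$ are called \emph{cusps}. Let
$\tau(z)=qz$, where $q\in G$ has infinite order, and $|q|\ne1$ in the basic case.

A \emph{grid} is a pair $(G,\Gamma)$, where either $\Gamma=\langle\tau\rangle$
or $\Gamma=\langle\tau,s\rangle$ with $s(z)=c/z$. We call the grid \emph{linear}
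or \emph{symmetric}, respectively. In the symmetric case $\Gamma$ is the free
product of $\langle s\rangle$ and $\langle\tau s\rangle$, and the fixed points
of $s$ and $\tau s$ are called \emph{special}. There are 4 special points in the
basic case and 8 in the elliptic case.

Let $\Pi$ be the group of all lifts of elements of $\Gamma$ to the universal
covering $\CC$ of $G$. It consists of maps $u\mapsto\pm u+\lambda$. Its subgroup
$\Lambda$ of translations is free abelian, of rank 2 in the basic case and 3 in
the elliptic case. The special points $P$ correspond to the conjugacy classes of
involutions $s_P\in\Pi$, which form an affine space over $\Lambda/2\Lambda$.

A \emph{covering} $(G',\Gamma')\to(G,\Gamma)$ is a non-constant map
$\varphi:\overline{G'}\to\overline G$ that is equivariant for a homomorphism
$\Gamma'\to\Gamma$.

\begin{lemma}\label{cover}
Let $\varphi:C\to\overline G$ be a non-constant map from a smooth projective
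curve, and let an automorphism of $C$ lift a non-trivial power of $\tau$. Then
$\varphi$ is unramified over $G$. Consequently, coverings of a grid correspond
to subgroups $\Pi'\subset\Pi$ of finite index.
\end{lemma}
\begin{proof}
The branch points form a finite set invariant under a power of $\tau$, so they
are cusps. For a covering of grids, the image of $\tau'$ has infinite order,
since otherwise $\varphi$ would be constant. The cusps are exactly the points
with finite orbits, so $\varphi$ restricts to an unramified covering $G'\to G$.
Identifying the universal coverings gives $\Pi'\subset\Pi$. Conversely, a
subgroup $\Pi'$ defines $G'=\CC/(\Pi'\cap\pi_1G)$.
\end{proof}

The \emph{degree} of the covering is $d=[\Pi:\Pi']$. For basic linear grids, the
substitution $z=x^a$ with a new base satisfying $(q')^a=q^b$ has degree $|ab|$.
Forgetting the symmetry is a covering of degree 2.

An \emph{equation} of order $n$ is an $n$-dimensional $K$-vector space $V$ with
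a semilinear action of $\Gamma$. Its \emph{pull-back} is $V'=K'\otimes_KV$. A
meromorphic function \emph{generates} $V$ if its $\Gamma$-translates span $V$.
Suppose that (\ref{transf}) holds, that $g$ generates $V$, and that $V'$ is
irreducible. Then $f/\theta$ generates a non-zero quotient of $V'$, hence $V'$
itself. So identities (\ref{transf}) come from pull-backs, up to tensoring with
a first order equation. Such tensoring does not change $\End V$.

We now describe the local data of an equation $W$. Choose a basis of $W$. At
each $a\in G$ it spans a lattice over the local ring $\cO_a$, and $\tau$
respects these lattices outside a finite set. Transport the lattice at $q^ka$ to
the point $a$. For $k\to\pm\infty$ the results stabilize to lattices $L_a^\pm$,
which do not depend on the basis. The exponents $\mu_i\in\ZZ$ of the elementary
divisors of $L_a^+$ relative to $L_a^-$ are the \emph{jumps} of $W$ on the
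$\tau$-orbit of $a$.

At a special point $P$, the involution fixing $P$ exchanges $L_P^+$ and $L_P^-$.
Let $t_P(W)$ be its trace on the fibre of $L_P^++L_P^-$. It exchanges the graded
pieces with jumps $\mu$ and $-\mu$, so only the piece with jump 0 contributes.
For $\End W$ that piece is the sum of the endomorphism spaces of the pieces of
$W$. Hence
\begin{equation}\label{traces}
t_P(W)\equiv\dim W\pmod 2,\qquad t_P(\End W)=t_P(W)^2.
\end{equation}

At a cusp $c$ we use the formal classification \cite{PR}. The completion of $W$
is a direct sum of modules $I\otimes U_k$, where $I$ is irreducible and $U_k$ is
a unipotent Jordan block of size $k$. The \emph{slope} of $I$ is the valuation
of its determinant divided by its rank. The rank is the denominator of the
slope, and $I$ is determined by its slope and determinant. The space of
homomorphisms from $I\otimes U_k$ to $J\otimes U_l$ has dimension $\min(k,l)$ if
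$I\cong J$, and is zero otherwise. Let $h_c(W)$ be the dimension of the space of
$\tau$-invariant vectors in the completion. In the elliptic case all terms
attached to cusps are understood to be zero.

Let $\delta(W)$ be half the sum of the absolute values of all jumps, on all
$\tau$-orbits, and of all slopes at both cusps, counted with multiplicity. Put
\[
\chi_\lin(W)=h_0(W)+h_\infty(W)-\delta(W),\qquad
\chi(W)=\begin{cases}\chi_\lin(W)&\text{on a linear grid},\\[2pt]
\frac12\chi_\lin(W)+\frac14\sum_Pt_P(W)&\text{on a symmetric grid}.\end{cases}
\]
Let $h(W)$ be the dimension of the space of $\Gamma$-invariant vectors in $W$.

\begin{lemma}\label{index}
For every equation $W$ we have $\chi(W)\le h(W)+h(W^*)$.
\end{lemma}
\begin{proof}
We first choose a vector bundle $\cW$ on $\overline G$ with generic fibre $W$.
On an orbit $\{q^ka\}$ take $L^+$ for $k\ge0$ and $L^-$ for $k<0$. On a
symmetric grid make the choices on pairs of orbits compatible with $s$. An orbit
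preserved by $s$ contains exactly one special point, and we take that point as
$a$. If $s(a)=a$, replace the lattice at $a$ by $L^++L^-$.

At a cusp take a direct sum of lattices in the parts of positive, zero and
negative slope, such that $\tau$ shrinks, preserves or enlarges each of them.
These are obtained by summing the forward or backward iterates of any lattice.
On a symmetric grid, transport the choice at $0$ to $\infty$ by $s$; then $\cW$
is $s$-invariant. Put $\cW_1=\cW+\tau\cW$. Since $\cW$ and $\tau\cW$ have equal
degrees, $\cW_1/\cW$ has length $\delta(W)$.

Let $\cW(N)$ be the twist by $N$ times the cusps. Its cohomology is computed by
the complex $W\to\bigoplus_xW/\cW(N)_x$. The operator $\tau-1$ maps this complex
to the one for $\cW_1(N)$. Let $C_N$ be the resulting total complex, in degrees
$0,1,2$. Its Euler characteristic is $-\delta(W)$. The space $H^0(C_N)$ consists
of $\tau$-invariant vectors of $W$. By Serre duality, $H^2(C_N)$ is dual to a
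space of $\tau$-invariant forms $w\,dz/z$ with $w\in W^*$.

For $N>0$, the cone $Q$ of $C_{-N}\to C_N$ has the cohomology of
\[
\tau-1:\ \cW(N)/\cW(-N)\longrightarrow\cW_1(N)/\cW_1(-N).
\]
These two spaces have equal dimensions. For large $N$ the formal invariants
inject into the kernel, so $\dim H^1(Q)\ge h_0(W)+h_\infty(W)$. The exact
sequence
\[
H^1(C_N)\to H^1(Q)\to H^2(C_{-N})\to H^2(C_N)\to0
\]
gives
\begin{equation}\label{euler}
\chi(C_N)+\dim H^1(Q)\le\dim H^0(C_N)+\dim H^2(C_{-N}).
\end{equation}
This is the claim for a linear grid.

On a symmetric grid we have $(\tau-1)s=-\tau s(\tau-1)$. So $s$ on $\cW$ and
$-\tau s$ on $\cW_1$ define an involution of all these complexes, and
(\ref{euler}) holds for their invariant parts. The bundle $\cW$ at a fixed point
of $s$, and the bundle $\cW_1$ at a fixed point of $\tau s$, equal $L^++L^-$. By
the holomorphic Lefschetz formula, the invariant part of $C_N$ has Euler
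characteristic $-\frac12\delta(W)+\frac14\sum t_P(W)$. The involution exchanges
the cusps, so the dimension of $H^1(Q)$ is halved. Since $\tau s$ changes the
sign of $dz/z$, the right-hand side is at most $h(W)+h(W^*)$.
\end{proof}

For irreducible $V$, Schur's lemma gives $\chi(\End V)\le2$. We call $V$
\emph{rigid} if it is irreducible and equality holds. Katz's argument justifies
the name. If an irreducible $V_1$ has the same local data as a rigid $V$, then
$\chi(\Hom(V,V_1))=2$, and $V_1\cong V$ by Lemma \ref{index}.

For a fixed $V$ we abbreviate
\[
\delta=\delta(\End V),\qquad \kappa_c=h_c(\End V),\qquad a_P=|t_P(V)|,\qquad
A=\sum_Pa_P^2 .
\]
The condition for rigidity on a linear or symmetric grid is, respectively,
\begin{equation}\label{rigid}
\kappa_0+\kappa_\infty-\delta=2\qquad\text{or}\qquad
\kappa_0+\frac A4-\frac\delta2=2.
\end{equation}
We call $V$ \emph{proper} if $n\ge2$, if $V$ is irreducible already under
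$\tau$, and if $\delta>0$. The last condition only excludes equations for which
$\End V$ has no jumps and no irregular cusp.

\begin{example}\label{heine}
Let $Ty(z)=y(qz)$. The series ${}_n\phi_{n-1}$ satisfy equations
\[
(1-b_1T)\cdots(1-b_nT)\,y=z\,(1-aa_1T)\cdots(1-aa_nT)\,y.
\]
Let the $a_i$ be non-zero and distinct modulo $q^\ZZ$, and likewise the $b_i$,
and let $a$ be very general. There are two singular orbits, through $1$ and
$a^{-n}\prod b_i/a_i$, each with a single jump $\pm1$. So $\delta=2n-2$ and
$\kappa_0=\kappa_\infty=n$. The determinant of a subequation of order $r$ has
slopes zero, so it has both jumps or neither. Comparing its values at $0$ and
$\infty$ confines $a^{n-r}$ or $a^r$ to a countable set. Hence the equation is
irreducible, and so it is proper and rigid.
\end{example}

\section{The classification scheme}\label{scheme}

A representation $R$ of $\Pi$ with finite image defines, by Galois descent from
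a covering, an equation with no jumps and with slopes zero. We denote it by $R$
as well. On a basic grid, a character $\eta$ of $\Lambda$ of finite order gives
an equation $y(qz)=c\,y(z)$. We identify $\eta$ with the torsion point
$c\in\CC^*/q^\ZZ$.

Fix a covering, and let $H$ be the character group of $\Lambda/\Lambda'$. The
permutation representation of $\Pi$ on $\Pi/\Pi'$ has the following irreducible
\emph{constituents}.
\begin{itemize}
\item If both grids are linear: the characters $\eta\in H$.
\item If both are symmetric: for each $\eta\in H$ with $\eta^2=1$, the character
$\varepsilon$ of $\Pi$ that extends $\eta$ and is trivial on $\Pi'$; and for
each other pair $\eta^{\pm1}\in H$, the two-dimensional representation
$\Ind\eta$.
\item If a linear grid covers a symmetric one: both extensions of each $\eta$
with $\eta^2=1$, and each $\Ind\eta$ twice. The non-trivial extension of
$\eta=1$ is denoted $\sgn$.
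\end{itemize}

\begin{lemma}\label{additive}
We have $\chi(W')=\sum_R\chi(W\otimes R)$ and $h(W')=\sum_Rh(W\otimes R)$, where
$R$ runs through the constituents with multiplicity.
\end{lemma}
\begin{proof}
The statement on $h$ is Frobenius reciprocity. For $\chi$ we compare the local
terms. Each $\tau$-orbit has $|H|$ orbits above it, with the same jumps up to
sign. The absolute values of the slopes are multiplied by $|H|$. So
$\delta(W')=|H|\,\delta(W)$, whereas $\delta(W\otimes\eta)=\delta(W)$. The group
$\Lambda/\Lambda'$ acts on the formal invariants of $W'$ at a cusp, and the
isotypic parts are the formal invariants of the equations $W\otimes\eta$. Hence
$\chi_\lin(W')=\sum_{\eta\in H}\chi_\lin(W\otimes\eta)$.

The special points above $P$ correspond to the fixed points of $s_P$ on
$\Pi/\Pi'$. Their number is $\sum_R\tr R(s_P)$, and each has trace $t_P(W)$. On
the other hand, $t_P(W\otimes R)=t_P(W)\tr R(s_P)$. Adding the terms proves the
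claim in each of the three cases.
\end{proof}

At a cusp $c$, let $m_c(I,k)$ be the number of summands $I\otimes U_l$ with
$l\ge k$ in the completion of $V$. Then $\kappa_c=\sum m_c(I,k)^2$, and
\begin{equation}\label{energy}
e_c(\eta):=\kappa_c-h_c(\End V\otimes\eta)
=\frac12\sum_{I,k}\bigl(m_c(I,k)-m_c(I\otimes\eta,k)\bigr)^2 .
\end{equation}
This non-negative integer measures how far the local exponents are from being
invariant under $\eta$. We have $e_c(\eta)=e_c(\eta^{-1})$, and $e_0=e_\infty$
on a symmetric grid.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Grid of $V$ & Constituent & Condition\\ \hline
basic linear & $\eta$ & $e_0(\eta)+e_\infty(\eta)=2$\\[2pt]
symmetric & $\varepsilon$ extending $\eta$ &
 $e_0(\eta)+\frac12\sum_{\varepsilon(s_P)=-1}a_P^2=2$\\[2pt]
basic symmetric & $\Ind\eta$ & $e_0(\eta)+A/4=2$\\[2pt]
elliptic & $\eta$ or $\Ind\eta$ & never satisfied\\ \hline
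\end{tabular}
\caption{Conditions for a rigid pull-back}\label{conditions}
\end{table}

\begin{theorem}\label{main}
Let $V$ be a proper equation with an irreducible pull-back $V'$. Then $V'$ is
rigid if and only if $V$ is rigid and each non-trivial constituent satisfies
the condition in Table $\ref{conditions}$.
\end{theorem}
\begin{proof}
We have $h(\End V')=1=h(\End V)$. By Lemma \ref{additive},
$h(\End V\otimes R)=0$ for every non-trivial constituent $R$. The set of
constituents is closed under duality, so Lemma \ref{index} gives
$\chi(\End V\otimes R)\le0$. Also $\chi(\End V)\le2$. By Lemma \ref{additive},
$V'$ is rigid exactly when all these inequalities are equalities.

Let $V$ be rigid. By (\ref{traces}), (\ref{rigid}) and (\ref{energy}), the
values of $\chi(\End V\otimes R)$ in the four rows are
\[
2-e_0(\eta)-e_\infty(\eta),\qquad
2-e_0(\eta)-\tfrac12\!\!\sum_{\varepsilon(s_P)=-1}\!\!a_P^2,\qquad
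4-2e_0(\eta)-\tfrac12A,\qquad -\delta .
\]
The last value is negative because $V$ is proper.
\end{proof}

For a proper equation on a symmetric grid, $h(\End V\otimes\sgn)=0$. If it is
rigid, the second value above is therefore at most zero for $\varepsilon=\sgn$.
That is,
\begin{equation}\label{Afour}
A\ge4 .
\end{equation}

\begin{remark}\label{irred}
If a proper rigid $V$ satisfies the conditions of Table \ref{conditions}, then
$V'$ is automatically irreducible, except possibly when the third row occurs
with $A=8$. Indeed, $V'$ is semisimple by the theorems of Clifford and Maschke,
so it suffices to show $h(\End V\otimes R)=0$ for $R\ne1$. An invariant vector
gives an isomorphism of $V$ with $V\otimes\eta$ or $V\otimes\varepsilon$. This
forces $e_c(\eta)=0$ at the cusps, and in the second row also $a_P=0$ whenever
$\varepsilon(s_P)=-1$. The table excludes this.
\end{remark}

From now on, a \emph{transformation} is a covering of degree $d>1$ together with
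a proper equation $V$ whose pull-back is rigid.

\section{Elliptic equations}\label{elliptic}

Call a special point $P$ \emph{ramified} if no special point of the covering
grid lies above its $\Gamma$-orbit.

\begin{theorem}\label{ellthm}
Let $V$ be a proper rigid elliptic equation of order $n$. A covering of degree
$d>1$ is a transformation of $V$ if and only if both grids are symmetric,
$\Lambda'\supset2\Lambda$, and one of the following holds.
\begin{enumerate}
\item The order $n$ is even, $d=2$, and the values of $a_P$ at the four ramified
points are $2,0,0,0$.
\item The order $n$ is odd, $d$ is $2$, $4$ or $8$, and $a_P=1$ at all the
ramified points. There are $4$, $6$ or $7$ of them, respectively.
\end{enumerate}
The first case occurs for $n=2$. The second occurs for $n=3$ in all three
degrees.
\end{theorem}
\begin{proof}
By (\ref{rigid}), no equation on a linear elliptic grid is rigid. So both grids
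are symmetric. The last row of Table \ref{conditions} shows that $H$ has
exponent 2. Since $\Lambda$ has rank 3, we get $d=|H|\in\{2,4,8\}$. Each
non-trivial constituent $\varepsilon$ equals $-1$ at four special points, and
the condition is
\begin{equation}\label{foursq}
\sum_{\varepsilon(s_P)=-1}a_P^2=4 .
\end{equation}
The ramified points are those that occur in one of these sums. By
(\ref{traces}), the four numbers in (\ref{foursq}) are $1,1,1,1$ for odd $n$ and
$2,0,0,0$ for even $n$. If $d\ge4$, add the equations for $\varepsilon_1$,
$\varepsilon_2$ and $\varepsilon_1\varepsilon_2$. We find six squares $a_P^2$
with sum 6, which is impossible for even $n$. Theorem \ref{main} and Remark
\ref{irred} now give the equivalence.

For existence we present equations by maps of vector bundles, following Rains
\cite{RainsH}. Let $D$ consist of $j$ special points and $2n+2-j>0$ very general
points. Let $\cM$ be the pull-back of $\cO(1)$ from the projective line
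$G/\langle\tau s\rangle$. Choose a line bundle $\cN$ of degree 2 with
$\cN^n\otimes\cM\cong\cO(D)$, and a basis $f,g$ of its sections. Form an
$n\times n$ matrix $B$ whose $i$-th column, for $i<n$, has $f,g$ in the rows
$i,i+1$ and zeros elsewhere. The last column has entries
$h_i\in H^0(\cN\otimes\cM)$. Then
\[
\det B=\sum_{i=1}^n\pm\,h_i\,f^{i-1}g^{n-i}.
\]
Since $H^1(\cN^k\otimes\cM)=0$ for $k\ge0$, the base point free pencil trick
shows that every section of $\cN^n\otimes\cM$ has this form. So we can make
$\det B$ vanish exactly on $D$.

The involution $s$ acts on $\cE_1=\cO^n$, and $\tau s$ acts on
$\cE_2=\cO^{n-1}\oplus\cM^{-1}$. Both act trivially on the fibres at their fixed
points. The matrix $B$ and a rational section of $\cN$ identify the two generic
fibres. As $\Gamma$ is a free product, we obtain an equation $V$.

Up to scalar factors, the two bundles agree outside $D$ and differ by length one
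at each point of $D$. So each general point of $D$ contributes $2(n-1)$ to
$\delta$, and $a_P=n$ at the special points outside $D$. If $P\in D$ is fixed by
$s$, one of the lattices $L_P^\pm$ is $\cE_2$ up to a scalar. A sublattice of
colength one in $\cE_1$ is $s$-invariant and has trace $n-2$. Hence there is no
jump at $P$, and $a_P=n-2$. The same holds for $\tau s$, with the bundles
exchanged. Therefore
\[
\chi(\End V)=\tfrac14\bigl(j(n-2)^2+(8-j)n^2\bigr)-(n-1)(2n+2-j)=2 .
\]

Suppose that $V_1\subset V$ is a subequation of order $r$, with $0<r<n$. The
first order equation $\det\Hom(V_1,V/V_1)$ has a jump $\pm r$ or $\pm(n-r)$ at
each general point of $D$, the opposite jump at its image under $s$, and no
other jumps. Abel's theorem then gives a non-trivial relation between $q$, $c$
and the general points, contrary to their choice. So $V$ is irreducible. Since
$A>0$ in the cases below, $V$ is not isomorphic to $V\otimes\sgn$, and so it is
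irreducible under $\tau$. It remains to take $n=2$ with three of the four
ramified points in $D$, or $n=3$ with $j=7$.
\end{proof}

\section{Basic equations}\label{basic}

Let $H$ have order $N>1$ and act freely on a set. Let $m$ be an integer function
on that set with finite support. Call an orbit a \emph{defect} if $m$ on it is a
constant plus or minus the indicator function of one point. Put
$e(\eta)=\frac12\sum_x(m(x)-m(\eta x))^2$. Each defect contributes 1 to
$e(\eta)$ for every $\eta\ne1$.

\begin{lemma}\label{defects}
Suppose that $e(\eta)=e\le2$ for all $\eta\ne1$. Then there are exactly $e$
non-constant orbits and they are defects, with one possible exception: $e=2$,
$N=7$, and there is a single non-constant orbit, on which
$\sum m\equiv\pm3\pmod 7$.
\end{lemma}
\begin{proof}
For an orbit $O$, let $S_O$ be the sum of $(m(x)-m(y))^2$ over the unordered
pairs in $O$. Summing over $\eta$ gives $\sum_OS_O=e(N-1)$. If the extreme
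values of $m$ on $O$ differ by at least 2, then $S_O\ge4+2(N-2)>2(N-1)$, which
is too large. So on a non-constant orbit $m$ takes two consecutive values, say
$r$ and $N-r$ times. Then $S_O=r(N-r)\ge N-1$, with equality exactly for a
defect. The only other possibility is a single orbit with $r(N-r)=2N-2$. This
says $(r-2)(N-r-2)=2$, so $\{r,N-r\}=\{3,4\}$.
\end{proof}

\begin{theorem}\label{basicthm}
Let $V$ be a proper rigid basic equation of order $n$.
\begin{enumerate}
\item Suppose that the grid is linear and the slopes of $V$ are integers. A
covering of degree $d>1$ is a transformation of $V$ if and only if $m_0$ and
$m_\infty$ together have exactly two defects and are constant on all other
$H$-orbits. In that case $n\equiv0$ or $\pm1\pmod d$.
\item On any basic grid and for any slopes, each odd prime divisor $\ell$ of the
degree of a transformation satisfies $\ell\le n+1$.
\end{enumerate}
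For every $n\ge2$ there is a transformation of order $n$ and degree $n+1$.
\end{theorem}
\begin{proof}
In the first statement all formal irreducibles have rank one, so $H$ acts freely
on the triples $(c,I,k)$. Apply Lemma \ref{defects} to the first row of Table
\ref{conditions}. We have $\sum_{I,k}m_c(I,k)=n$ at each cusp. The exceptional
case would give $n\equiv\pm3$ at one cusp and $n\equiv0$ at the other, modulo 7.
So it does not occur. If the two defects lie at one cusp, the other cusp gives
$d\mid n$. Otherwise $n\equiv\pm1\pmod d$. The converse follows from Theorem
\ref{main} and Remark \ref{irred}.

For the second statement, take a subgroup of order $\ell$ in $H$, and suppose
that $n\le\ell-2$. This subgroup acts freely on the formal irreducibles of rank
at most $n$, as their determinants show. Each $m_c$ has at least two zeros on
every orbit. So it vanishes on the constant orbits, and on a defect it is the
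indicator function of a point. In particular, each cusp has a non-constant
orbit.

On a linear grid, Lemma \ref{defects} now gives $\kappa_0=\kappa_\infty=1$. On a
symmetric grid, the third row of the table and (\ref{Afour}) give $e_0=1$ and
$A=4$, and then $\kappa_0=1$. In both cases $\delta=0$ by (\ref{rigid}), a
contradiction.

Finally, let $d=n+1$. Take Example \ref{heine} with base $q^d$, and pull it back
by $z=x^d$ to base $q$. Then $H$ is generated by $q\in\CC^*/q^{d\ZZ}$. Let the
$a_i$, and also the $b_i$, represent all but one of the elements of $H$. Each
cusp has one defect, so the pull-back is rigid.
\end{proof}

The last transformation can be written out by the method of Andrews
\cite{Andrews} for bibasic series. Let $|q|<1$ and $|x|<1$, let $\omega$ be a
primitive $d$-th root of unity, and put
\[
c_m=\frac{(a;q)_m\,(aq^{m+d-1};q^d)_\infty}{(q;q)_m\,(q^{m+1};q^d)_\infty},
\qquad S(x)=\sum_{m\ge0}c_mx^m .
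\]
Expand the quotient of infinite products by the $q$-binomial theorem, and sum
over $m$ by the same theorem. With $b^d=aq^{d-2}$ we obtain a balanced series in
base $q$:
\[
S(x)=\frac{(ax;q)_\infty}{(x;q)_\infty}\;
\qhpg{d+1}{d}{x,\,b,\,b\omega,\ldots,b\omega^{d-1}}
{ax,\,q\omega,\ldots,q\omega^{d-1}}{q,\,q}.
\]
On the other hand, $c_{m+d}/c_m=(aq^m;q)_{d-1}/(q^{m+2};q)_{d-1}$. Sorting the
terms by $m$ modulo $d$ gives
\begin{equation}\label{everyd}
S(x)-\omega S(\omega x)=\sum_{r=0}^{d-2}(1-\omega^{r+1})\,c_r\,x^r\,
\qhpg{d-1}{d-2}{aq^r,\ldots,aq^{r+d-2}}{q^{r+2},\ldots,q^{r+d}}{q^d,\,x^d},
\end{equation}
where the entry $q^d$ is omitted from the lower parameters.

\section{Second order equations}\label{ordertwo}

Let $n=2$. Then $a_P$ is 0 or 2, and we call $P$ \emph{regular} if $a_P=2$. Let
$f$ be the number of regular special points, so that $A=4f$. On a symmetric grid
$f\ge1$ by (\ref{Afour}).

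A cusp has type $\mathrm R$ if the formal module is irreducible. It has type
$\mathrm S(u)=\mathrm S(u^{-1})$ if the module is $I\oplus(I\otimes u)$ with
$u\in\CC^*/q^\ZZ$. The remaining modules are Jordan blocks or have two different
slopes. For $\eta\ne1$, formula (\ref{energy}) gives the following values.
\begin{itemize}
\item Type $\mathrm R$ has $\kappa=1$. Here $e(\eta)=0$ if $\eta^2=1$, and
$e(\eta)=1$ otherwise.
\item Type $\mathrm S(1)$ has $\kappa=4$ and $e(\eta)=4$.
\item Type $\mathrm S(\eta)$ has $\kappa=2$. Here $e(\eta)=0$ if $\eta^2=1$, and
$e(\eta)=1$ otherwise.
\item All other types have $\kappa=2$ and $e(\eta)=2$.
\end{itemize}
A cusp is called \emph{general} for a covering if its type is neither
$\mathrm R$ nor $\mathrm S(u)$ with $u\in H$. Ramified special points are
defined as in Section \ref{elliptic}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|r|l|l|c|c|p{6.6cm}|}
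\hline
& Grid of $V$ & Grid of $V'$ & $H$ & $d$ & Local data of $V$\\ \hline
1 & elliptic & elliptic & $\ZZ/2$ & 2 & exactly one regular point is ramified\\ \hline
2 & linear & linear & $\ZZ/2$ & 2 & one cusp is $\mathrm R$ or $\mathrm S(\eta)$, the other is general\\
3 & linear & linear & $\ZZ/3$ & 3 & one cusp is $\mathrm S(\eta)$, the other is $\mathrm S(\eta)$ or $\mathrm R$\\
4 & linear & linear & $\ZZ/4$ & 4 & one cusp is $\mathrm S(\eta)$, the other is $\mathrm R$\\
5 & linear & linear & $(\ZZ/2)^2$ & 4 & one cusp is $\mathrm R$, the other is general\\ \hline
6 & symmetric & linear & $1$ & 2 & $f=1$\\
7 & symmetric & linear & $\ZZ/3$ & 6 & $f=1$, cusps $\mathrm S(\eta)$\\ \hline
8 & symmetric & symmetric & $\ZZ/2$ & 2 & cusps $\mathrm R$ or $\mathrm S(\eta)$ and exactly one ramified
 regular point; or general cusps and no ramified regular point\\
9 & symmetric & symmetric & $\ZZ/3$ & 3 & $f=1$, cusps $\mathrm S(\eta)$\\
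10 & symmetric & symmetric & $\ZZ/4$ & 4 & $f=1$, regular point unramified, cusps $\mathrm S(\eta)$\\
11 & symmetric & symmetric & $(\ZZ/2)^2$ & 4 & $f=1$, regular point unramified, general cusps\\ \hline
\end{tabular}
\caption{Transformations of second order equations. The grids are symmetric
elliptic in row 1 and basic in the other rows. For cyclic $H$, the element
$\eta$ is a generator.}\label{second}
\end{table}

\begin{theorem}
The transformations of proper rigid equations of order two are exactly those in
Table $\ref{second}$. Every row occurs.
\end{theorem}
\begin{proof}
Row 1 is contained in Theorem \ref{ellthm}, so let the grid be basic. We solve
the conditions of Table \ref{conditions}. Their sufficiency follows from Remark
\ref{irred}, because $\Ind\eta$ will occur only with $A=4$.

Suppose that $H$ contains an element $\eta$ of order greater than 2. Then
$e_c(\eta)\ge1$ at both cusps. On a linear grid both values must be 1. On a
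symmetric grid $e_0(\eta)=f=1$. In either case $\delta>0$ prevents both cusps
from having type $\mathrm R$, so one has type $\mathrm S(\eta)$. At that cusp
$e(\eta')=1$ only for $\eta'=\eta^{\pm1}$. Hence $\eta^{\pm1}$ are the only
elements of order greater than 2, and $H$ is $\ZZ/3$ or $\ZZ/4$. Otherwise $H$
is a subgroup of $(\ZZ/2)^2$.

On a linear grid, an element of order 2 requires the values $0$ and $2$ at the
two cusps. With the previous paragraph this gives rows 2--4. For
$H=(\ZZ/2)^2$, one cusp has $e=0$ for two different elements, so it has type
$\mathrm R$. This gives row 5.

Let a linear grid cover a symmetric one. The constituent $\sgn$ requires $f=1$.
An element $\eta\in H$ of order 2 would have two extensions with opposite signs
at the regular point. They would require both $e_0(\eta)=2$ and $e_0(\eta)=0$.
So $|H|$ is odd, which gives rows 6 and 7.

Let both grids be symmetric. A character $\varepsilon$ requires
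$e_0(\eta)+2f_\varepsilon=2$, where $f_\varepsilon$ counts the regular points
with $\varepsilon(s_P)=-1$. This gives rows 8--10. For $H=(\ZZ/2)^2$, adding the
three conditions gives $\sum_\eta e_0(\eta)+4f'=6$, where $f'$ counts the
ramified regular points. The sum is $0$, $4$, $6$ or $12$, according to the type
of the cusp. So it is 6 and $f'=0$, which is row 11.

It remains to give examples. Rows 2 and 3 are realized by Example \ref{heine}.
The equation $(1-T)(1-uT)y=zy$ of Jackson's $q$-Bessel function, with
$u\notin q^\ZZ$, has cusps $\mathrm S(u)$ and $\mathrm R$, and $\delta=1$. It is
irreducible because its completion at $\infty$ is, and it realizes rows 2--5.
Finally, the equation
\[
(1-tz)\,y(qz)-\sqrt t\,\bigl(\sqrt u+1/\sqrt u\bigr)(1-z)\,y(z)+(t-z)\,y(z/q)=0
\]
is invariant under $z\mapsto1/z$. For very general $t$ it becomes, on the linear
grid, a rescaled case of Example \ref{heine} with both cusps of type
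$\mathrm S(u)$. By Theorem \ref{main} it is rigid on the symmetric grid, with
$f=1$. Suitable choices of $u$ and of $\Pi'$ give rows 6--11.
\end{proof}

All coverings of degree 4 and 6 in the table are composite. Formula
(\ref{everyd}) with $d=3$ is an instance of row 3:
\[
S(x)-\omega S(\omega x)=(1-\omega)\,c_0\,\qhpg21{a,\,aq}{q^2}{q^3,\,x^3}
+(1-\omega^2)\,c_1\,x\,\qhpg21{aq,\,aq^2}{q^4}{q^3,\,x^3}.
\]

\begin{remark}
Use the coordinate $z+1/z$ on symmetric grids. For the substitution $z=x^{|H|}$,
rows 3, 7, 9 and 10 then give the maps $x^3$ and $x^3+x^{-3}$ and the Chebyshev
polynomials of degrees 3 and 4. These are four of Goursat's six coverings in
\cite[Table 1]{Vid}. The other two, with the branching patterns $2+2=3+1=3+1$
and $2+2+2=3+3=4+1+1$, do not come from coverings of grids.
\end{remark}

\section{Two-sided transformations}

We finish with identities $f(\varphi_1(z))=\theta(z)\,g(\varphi_2(z))$, in which
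both $\varphi_i$ are coverings. The equation for the two sides need not be
rigid. For Gauss's function these identities include the modular equations, and
they were left aside in \cite[Remark 2.2]{Vid}.

\begin{theorem}\label{twosided}
Let $V_1$ and $V_2$ be proper rigid equations all of whose pull-backs are
irreducible. Suppose that their pull-backs to a common grid differ by a first
order factor. Then both grids cover a grid $(G_0,\Gamma_0)$, compatibly with the
given coverings, and $V_1$, $V_2$ are pull-backs of one rigid equation $V_0$, up
to first order factors.
\end{theorem}
\begin{proof}
We may assume that the common grid is linear. Let its curve and translation
group be $G_3$ and $\Lambda_3$, and let $V_3$ be the pull-back of $V_1$. Let
$K_\infty$ be the union of the function fields of all finite unramified
coverings of $G_3$, viewed as functions on $\CC$. The groups $\Pi_1$ and $\Pi_2$
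act semilinearly on the algebra $\mathcal A=K_\infty\otimes\End V_3$, and the
actions agree on $\Lambda_3$. Let $\Pi_0$ be the group of automorphisms of
$\mathcal A$ that they generate. Each of its elements conjugates the action of
$\lambda\in\Lambda_3$ to that of $\pm\lambda$, with the sign of its linear part.

First we show that $\Pi_0$ acts faithfully on $\CC$. An element acting trivially
commutes with $\Lambda_3$. By the Skolem--Noether theorem it is conjugation by a
matrix $M$ over the function field $K'$ of some covering. The commutative
algebra $K'[M]$ is invariant under the shift. Its nilradical is zero, since
otherwise it would define an invariant subspace. So it is a product of fields,
each preserved by a power of the shift. By Lemma \ref{cover} these fields split
over a further covering. There the idempotents are fixed by a power of the
shift, so irreducibility forces $K'[M]=K'$. Thus $M$ is a scalar.

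Next we show that $\Lambda_3$ has finite index in $\Pi_0$. This is clear unless
both grids are symmetric. In that case we must show that the product $\sigma$ of
two involutions from $\Pi_1$ and $\Pi_2$ has finite order modulo $\Lambda_3$.
The translation $\sigma$ acts on $\End V_3$ and commutes with the shift. Hence it
permutes the finitely many orbits with non-zero jumps. If there is such an
orbit, we are done. Otherwise $\delta>0$ gives a part of non-zero slope at a
cusp. Its determinant has the form $y(q_3z)=bz^ky(z)$ with $k\ne0$, where $q_3$
is the base on $G_3$. Invariance under $\sigma(z)=cz$ gives $c^k\in q_3^\ZZ$, as
required.

Let $\Omega$ be the group of translations in $\Pi_0$ that lie in the $\QQ$-span
of $\pi_1G_3$. Then $G_0=\CC/\Omega$ and $\Gamma_0=\Pi_0/\Omega$ form a grid. By
Galois descent, $\mathcal A^\Omega$ is a central simple algebra over its
function field. By Tsen's theorem it equals $\End V_0$ for some vector space
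$V_0$. Each generator of $\Gamma_0$ lifts to a semilinear map of $V_0$. For an
involution, the square of the lift is an invariant scalar. This scalar is a
norm, again by Tsen's theorem, so the lift can be rescaled to an involution.
Since $\Gamma_0$ is infinite cyclic or a free product of two groups of order 2,
$V_0$ becomes an equation.

The pull-backs of $\End V_0$ are the algebras $\End V_i$. So the pull-backs of
$V_0$ are the $V_i$, up to first order factors. It follows that $V_0$ is proper,
and it is rigid by Theorem \ref{main}.
\end{proof}

\end{document}
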